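# The most congested duopoly is stable: coalition formation under general pooling technologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coalition formation among service providers who pool resources and compete for a fixed market. Stable duopolies were previously known to exist when all servers are identical and every coalition is an Erlang-B system. We show that they exist for *every* pooling technology with economies of scale whose capacity game is totally balanced. The duopoly that gives customers the *worst* service is always stable against mergers and splits. Congestion also acts as a potential, so that merge-and-split dynamics converge to a stable duopoly. We then verify total balancedness for loss systems with arbitrary speeds and buffers, for delay systems with arbitrary speeds, and for queues with impatient customers. The heterogeneous cases rest on a link with convex geometry: the loss rate is a Busemann–Ball gauge, and is therefore jointly convex in the arrival rate and all the service speeds. This yields an explicit stable sharing rule, which pays each provider in proportion to its mean idle capacity.

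*Subject Classification:* Games: Cooperative; Queues: Markovian

## 1. Introduction

A pooled service system can handle more traffic, at a given quality of service, than its parts can handle separately. When each provider has its own customers, this gain can usually be divided so that no group wants to leave. The literature on pooling games therefore predicts a monopoly.

Singhal, Kavitha and Nair (2023), henceforth SKN, showed that competition for customers changes this prediction. In their model a fixed stream of requests spreads over the coalitions so as to equalise blocking probabilities. No configuration survives blocking by arbitrary coalitions. However, some configurations survive all mergers and splits, and these are duopolies.

Their existence proof maximises the traffic per server and pays every server of a coalition equally. It needs all servers to be interchangeable. With unequal speeds, payment in proportion to capacity can fail in every duopoly (see Section 5). It was thus unclear whether duopolies are a feature of pooling or of the Erlang-B formula. SKN list other queueing models, other payoffs and dynamics as open directions.

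In this paper we address all three with one principle. Suppose that a coalition could hold its members together if the congestion level were fixed. A group can then profit from leaving only if it *raises* the congestion of the market. No group can do so in the most congested duopoly, and so this duopoly is stable.

The principle reduces the competitive problem to a classical one: does the pooling game have a nonempty core? For multi-server systems with unequal speeds, this question appears to have been open as well. We answer it using an inequality from convex geometry.

### Our contributions

- We prove that a stable configuration exists for every strictly superadditive, totally balanced technology. Every stable configuration is a duopoly, and the most congested duopoly is always stable. We also show that the core condition is necessary for this principle (see Section 3.1).

- We prove that random merge-and-split dynamics converge to a stable duopoly. If arbitrary rearrangements are allowed but rare, the market still spends almost all of its time in stable duopolies (see Section 3.2).

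- We extend the principle to elastic demand, to payment for carried traffic, and to a legal minimum on the number of firms (see Section 3.3).

- We prove that the loss rate of a system with arbitrary speeds and buffers is jointly convex in all its rates, and deduce total balancedness with an explicit core allocation. We also establish total balancedness for delay systems with unequal speeds and for $M/M/s+G$ queues (see Section 4).

### Related Literature

Our work draws on three bodies of literature.

*Resource pooling games:* Smith and Whitt (1981) established economies of scale for the Erlang formulas. Nonempty cores are known when a coalition merges its capacity into one server (Anily and Haviv 2010), and when it operates identical servers (Özen et al. 2011; Karsten et al. 2012, 2014, 2015). Anily and Haviv (2017) treat the balancing of parallel single-server lines. The step from concavity and homogeneity to total balancedness goes back to Shapley and Shubik (1969); see also Anily and Haviv (2014). All these papers assume dedicated customers.

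*Partition form games:* General treatments include Bloch (1996), Ray and Vohra (1999) and Hafalir (2007). Apt and Radzik (2006) study mergers and splits in the absence of externalities. We take the market model and the stability notion from SKN, whose work is the closest to ours. Their conference paper (Singhal et al. 2021) gives conditions under which a random dynamic settles in the Erlang-B model.

*Convexity of loss systems:* Harel (1990) proved that the Erlang-B throughput is jointly concave in the arrival rate and a *common* service rate. The heterogeneous model that we use is the insensitive load balancing model of Bonald et al. (2004); see also van der Boor and Comte (2021), and Jonckheere and Prabhu (2018) for its symmetric case. The inequality that we apply is due to Busemann (1949) and Ball (1988). We are not aware of an earlier use of it in queueing.

## 2. Model and Preliminaries

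In this section, we describe a technology through the traffic it can carry. We then define the market equilibrium and the notion of stability.

### 2.1 System model

There is a set $\mathcal N=\{1,\dots,n\}$ of providers, with $n\ge3$, and a total arrival rate $\Lambda>0$. Customers compare coalitions by a *congestion level* $q\in(0,\bar q)$, where $\bar q\le\infty$. This may be, for example, a blocking probability or a mean wait.

The *capacity* $a_S(q)$ of a nonempty coalition $S$ is the arrival rate at which its congestion equals $q$. The family $(a_S)$ is called a *technology*. We write $x(S)=\sum_{i\in S}x_i$, and use the following assumptions.

**(A1) Regularity.** Each $a_S$ is positive, continuous and strictly increasing, with $a_S(0+)=0$. Moreover, $\Lambda<\sum_i a_{\{i\}}(q)$ for some $q$.

**(A2) Economies of scale.** For all $q$ and all disjoint nonempty $S,T$, we have $a_{S\cup T}(q)>a_S(q)+a_T(q)$.

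**(A3) Total balancedness.** For every coalition $C$ and every $q$, the following set is nonempty:
$$\operatorname{Core}(C,q):=\{x\in\mathbb R^C:\ x(C)=a_C(q),\ \ x(S)\ge a_S(q)\text{ for all nonempty }S\subseteq C\}.$$

Assumption (A3) makes no reference to competition. It says that the gain from pooling can be divided stably when the congestion level is held fixed. We assume no symmetry among the providers.

### 2.2 User behavior: Wardrop equilibrium

Given a partition $\mathcal P$ of $\mathcal N$, customers equalise congestion across its coalitions. The common level $q^{\mathcal P}$ and the arrival rates $\lambda_C^{\mathcal P}$ satisfy
$$\sum_{C\in\mathcal P}a_C(q^{\mathcal P})=\Lambda,\qquad \lambda_C^{\mathcal P}=a_C(q^{\mathcal P}).\tag{1}$$

A *duopoly* is a partition into two coalitions. For $\emptyset\ne Q\subsetneq\mathcal N$, let $q_Q$ be the congestion of the duopoly $\{Q,\mathcal N\setminus Q\}$. The *pessimistic worth* of a coalition $Q$ is $\underline\lambda_Q:=\min_{\mathcal P\ni Q}\lambda_Q^{\mathcal P}$. The basic properties of the equilibrium are as follows (proof in Appendix A).

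**Lemma 1.** *Assume (A1) and (A2).*

*(i) Equation (1) has a unique solution for every $\mathcal P$.*

*(ii) Merging two or more coalitions into $Q\neq\mathcal N$ strictly lowers congestion and strictly raises the total arrival rate of $Q$.*

*(iii) For $Q\neq \mathcal N$, we have $\underline\lambda_Q=a_Q(q_Q)$. In particular, $\underline\lambda_Q+\underline\lambda_{\mathcal N\setminus Q}=\Lambda$.*

### 2.3 Coalition formation game: Preliminaries

A *configuration* is a pair $(\mathcal P,\Phi)$, where $\Phi\in\mathbb R_+^n$ and $\Phi(C)=\lambda_C^{\mathcal P}$ for all $C\in\mathcal P$. A *merger* is a union of two or more coalitions of $\mathcal P$. A *split* is a nonempty proper subset of one coalition of $\mathcal P$.

***Stability:*** *A merger or split $Q$ blocks $(\mathcal P,\Phi)$ if $\underline\lambda_Q>\Phi(Q)$. A configuration is stable if no merger or split blocks it.*

This is the RB-PA (Restricted Blocking–Perfect Assessment) rule of SKN.

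## 3. Stable Configurations under General Technologies

### 3.1 The most congested duopoly

Our main result is the following (proof in Appendix A).

**Theorem 1.** *Assume (A1) and (A2).*

*(i) The partition of every stable configuration is a duopoly.*

*(ii) Let $\{C_1,C_2\}$ be a duopoly with congestion $q$, and let $\Phi$ restrict to an element of $\operatorname{Core}(C_j,q)$ on each $C_j$. Then every blocking coalition $Q$ is a split with $q_Q>q$.*

*(iii) Under (A3), a stable configuration exists. Specifically, every duopoly of maximal congestion is stable under every payoff vector of the form in (ii).*

The idea is simple. A core allocation pays each group at least the traffic it could carry alone at the current congestion. To earn more, the group must face a higher congestion level after its rivals have united against it. This requires a duopoly that is worse for customers than the current one.

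In general, no better duopoly can be promised. Take an odd number of single-server providers in the Erlang-B model in light traffic. By the light traffic theorem of SKN, only the most even duopolies are stable under equal sharing. Averaging over permutations within coalitions shows that other payoff vectors stabilise no further duopoly. By Theorem 1, the stable duopolies are then precisely the most congested ones.

Theorem 1 also applies outside queueing. In a contest where coalition $C$ has strength $g(C)>0$ and wins the share $g(C)/\sum_{C'\in\mathcal P}g(C')$, take $a_S(q)=q\,g(S)$. If $g$ is strictly superadditive and totally balanced, then any duopoly minimising $g(C_1)+g(C_2)$ is stable.

The next result shows that nonempty cores are exactly what the principle requires (proof in Appendix A).

**Theorem 2.** *Consider a technology on a set $\mathcal N_0$ of at least two providers, which satisfies (A2) and the conditions on $a_S$ in (A1). Suppose that $\operatorname{Core}(\mathcal N_0,q_0)=\emptyset$ for some $q_0$. Then one can add a provider $0$, extend the technology, and choose $\Lambda$ such that:*

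*(i) (A1) and (A2) hold, and $\{\mathcal N_0,\{0\}\}$ is a duopoly of maximal congestion;*

*(ii) no payoff vector makes this duopoly stable.*

Section 5 gives a technology that satisfies (A1) and (A2) and has no stable configuration at all.

### 3.2 Dynamics

Fix a *core sharing rule*, i.e., a choice of one element of $\operatorname{Core}(C,q)$ for each $C$ and $q$. Each partition then determines a configuration, and we call the partition stable if this configuration is stable.

A *move* carries out a blocking merger, or replaces a coalition $C$ by a blocking split $Q$ and the remainder $C\setminus Q$. The movers gain in total, and can compensate one another by side payments. After the move, traffic is again divided by the rule.

**Theorem 3.** *Assume (A1)–(A3), and fix any core sharing rule.*

*(i) Suppose that a split $Q$ blocks a duopoly. After the split, the merger of the other two coalitions blocks. The resulting duopoly is strictly more congested than the original one. Hence every sequence of such pairs of moves is finite, and can stop only at a stable duopoly.*

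*(ii) Consider a Markov chain on partitions that gives positive probability to every available move, makes no other transitions, and stops at stable partitions. From any initial partition, it is absorbed almost surely in a stable duopoly. The maximal expected absorption time $\bar T$ is finite.*

*(iii) Perturb this chain so that, at each step, it follows an arbitrary other transition matrix with probability $\varepsilon\in(0,1)$. Every stationary distribution then gives mass at least $1-\varepsilon\bar T$ to stable duopolies.*

The proof is in Appendix A. Statement (iii) covers occasional blocking by arbitrary coalitions, under which no configuration is at rest. As long as such events are rare, stable duopolies still describe the long run.

### 3.3 Beyond the constant sum game

We now let demand be a positive, continuous, nonincreasing function $\Lambda(q)$, which replaces $\Lambda$ in (A1) and (1). A coalition earns $r(q^{\mathcal P})\lambda_C^{\mathcal P}$. Here $r$ is positive and nonincreasing, and each product $r(q)a_S(q)$ is nondecreasing. In the loss systems of Section 4.1, the choice $r(q)=1-q$ is admissible, and it pays for carried traffic.

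Forming a monopoly may now be profitable. Suppose therefore that a regulator requires at least $m$ coalitions, where $2\le m\le n$. Only moves that respect this floor are allowed. A deviating coalition values its move at the lowest revenue to which the remaining coalitions can hold it through admissible mergers (including none).

**Theorem 4.** *Assume (A1)–(A3) in this setting. Every stable configuration has exactly $m$ coalitions. Moreover, let $\mathcal P$ have maximal congestion $q^*$ among partitions into $m$ coalitions. Then $\mathcal P$ is stable whenever each $C\in\mathcal P$ divides its revenue as $r(q^*)x$ with $x\in\operatorname{Core}(C,q^*)$.*

Thus, the market concentrates as far as the regulator allows, and the worst structure of that size is again stable (proof in Appendix A).

## 4. Stable Duopolies in Queueing Systems

In this section, we verify (A1)–(A3) for the standard queueing models. Arrivals are Poisson throughout.

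### 4.1 Loss systems with arbitrary speeds and buffers

Each provider owns one or more *stations*. Station $j$ has $K_j\ge1$ slots. When it holds $k$ jobs, it completes jobs at the exponential rate $\nu_j(k)$, where
$$0=\nu_j(0)<\nu_j(1)\le\dots\le\nu_j(K_j).$$
An arrival takes a slot chosen uniformly among the free slots of its coalition, and is lost if there is none. Congestion is the blocking probability.

This model includes $M/M/s/K$ queues and finite processor sharing queues, with a different speed and size at every station. The Erlang-B model is the case $\nu_j(k)=k\mu$. For single-slot stations, routing to the longest idle server gives the same stationary law (Doroudi et al. 2013).

Fix a coalition $C$. Let $L(z,\lambda)$ be its rate of lost jobs when the arrival rate is $\lambda>0$ and the speed of station $j$ is multiplied by $z_j\ge0$. Setting $z_j=0$ removes the station. At $z=\mathbf 1$, let $B$ be the blocking probability and $I_i$ the mean number of free slots of provider $i$. Write $I=\sum_{i\in C}I_i$.

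**Theorem 5.** *In the loss model:*

*(i) $L$ is positively homogeneous and jointly convex in $(z,\lambda)$.*

*(ii) Assumptions (A1)–(A3) hold for every $\Lambda>0$. With $I_i$ evaluated at $\lambda=a_C(q)$, an element of $\operatorname{Core}(C,q)$ is given by*
$$x_i=\frac{I_i}{I}\,a_C(q).\tag{2}$$

*(iii) Suppose instead that provider $i$ has dedicated traffic $\lambda_i>0$, and that the cost of a coalition is its loss rate. This cost game is totally balanced. With $B$ and $I_i$ evaluated at $\lambda=\sum_{i\in C}\lambda_i$, a core allocation for $C$ charges provider $i$ the amount*
$$B\,[(1+I)\lambda_i-\lambda I_i].$$

The proof (in Appendix B) writes $1/L$ as the integral of a log-concave function along a ray. The Busemann–Ball inequality states that reciprocals of such integrals are convex.

Rule (2) pays for *idleness*. For identical servers it reduces to the proportional rule of SKN. By Theorems 1 and 5, it stabilises the most congested duopoly for all speeds, buffers and market sizes. Statement (iii) shows that the same inequality sustains a monopoly when customers cannot switch.

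### 4.2 Delay systems with arbitrary speeds

Next, each provider owns one or more exponential servers with arbitrary rates $\mu_j>0$. A coalition keeps one unbounded first-come-first-served queue. An arrival that finds idle servers chooses one of them uniformly. Congestion is the probability of having to wait.

**Theorem 6.** *In the delay model, (A1)–(A3) hold whenever $\Lambda<\sum_j\mu_j$.*

The proof is in Appendix C. It applies the same inequality to a different function, whose log-concavity requires a separate argument.

### 4.3 Waiting times and impatient customers

Finally, let provider $i$ own $N_i\ge1$ identical exponential servers of unit rate.

**Theorem 7.** *Assumptions (A1)–(A3) hold, with core allocation $x_i=a_C(q)N_i/\sum_{k\in C}N_k$, in each of the following cases.*

*(i) Coalitions are $M/M/s$ queues, congestion is the mean wait, and $\Lambda<\sum_iN_i$.*

*(ii) Coalitions are $M/M/s+G$ queues, congestion is the abandonment probability, and $\Lambda$ is arbitrary. The patience time may have any distribution on $[0,\infty)$; an atom at zero represents balking.*

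Both cases follow once congestion is known to fall with the number of servers at a fixed load per server. For (i), this is a classical economy of scale (cf. Smith and Whitt 1981). We prove both in Appendix C.

## 5. Case Studies

We present two examples, both of which can be checked by hand.

**Economies of scale are not enough.** Take seven identical providers, $\Lambda=20$, and $a_S(q)=q\,g_{|S|}$ for $q>0$, where
$$(g_1,\dots,g_7)=(1,5,7,13,15,19,21).$$
Assumptions (A1) and (A2) hold. Every duopoly has congestion $1$, so $\underline\lambda_S=g_{|S|}$ for $S\ne\mathcal N$. Every duopoly also contains a coalition of size 3, 5 or 6, and each of these splits:

| Size | Worth | Blocking split | It currently receives at most | It can secure |
|---|---|---|---|---|
| 3 | 7 | two lowest paid | 14/3 | 5 |
| 5 | 15 | four lowest paid | 12 | 13 |
| 6 | 19 | four lowest paid | 38/3 | 13 |

By Theorem 1(i), there is no stable configuration.

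**Proportional sharing can fail in every duopoly.** Consider the loss model with single-slot stations and $\Lambda=1$. Provider 1 has five servers of speed $1$, provider 2 has two of speed $m$, and provider 3 has one of speed $m^2$. Suppose that traffic is shared in proportion to total speed, and let $m$ be large.

By (4) below, $1/B=\sum_k k!\,e_k\lambda^{-k}$, where $e_k$ is the $k$-th elementary symmetric polynomial of the speeds.

- With either partner, provider 1 receives less than $5/(2m)$. Alone at this arrival rate, it has $1/B$ of order $m^5$. The coalition $\{2,3\}$, carrying the remaining traffic, has $1/B=O(m^4)$. Hence $\underline\lambda_{\{1\}}>5/(2m)$, and provider 1 blocks.

- In the coalition $\{2,3\}$, provider 2 receives less than $2/m$. Alone at this rate, it has $1/B\ge m^4/2$, against $O(m^2)$ for $\{1,3\}$. Hence provider 2 blocks.

All three duopolies are therefore unstable under proportional sharing. Under rule (2), the most congested one is stable for every $m$.

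## 6. Conclusions and Future Work

Stable duopolies are not a peculiarity of the Erlang-B formula. They arise whenever pooling brings economies of scale that could be shared stably at a fixed quality of service. The duopoly whose stability is guaranteed is the one that serves customers worst.

Our results retain the restriction to mergers and splits and the pessimistic anticipation of SKN. Theorem 3 also assumes a core sharing rule. For unequal speeds, we have not settled total balancedness under fastest-server-first routing, or when congestion is the mean wait. By Theorem 1, a positive answer in either case, together with (A1) and (A2), would give stable duopolies there too.

Markets with several customer classes pose a different problem. Congestion is then a vector, and there may be no worst duopoly.

## Appendix A. Proofs for Sections 2 and 3

**Proof of Lemma 1.** (i) The function $\sum_{C\in\mathcal P}a_C$ is continuous and strictly increasing, and it tends to $0$ at $0$. By (A2), it is at least $\sum_i a_{\{i\}}$. It therefore exceeds $\Lambda$ somewhere, by (A1).

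(ii) By (A2), the merger strictly raises total capacity at every level. Hence congestion strictly falls. Each coalition outside $Q$ then receives strictly less, and there is at least one such coalition. Since the total is $\Lambda$, the coalition $Q$ receives strictly more.

(iii) Let $Q\in\mathcal P$. By (ii), merging all the other coalitions cannot raise congestion, so $q^{\mathcal P}\ge q_Q$. Thus the duopoly attains the minimum in the definition of $\underline\lambda_Q$. ∎

**Proof of Theorem 1.** (i) Suppose that $\mathcal P$ has at least three coalitions. By Lemma 1(ii) and (iii), the union of all but one of them blocks.

Now suppose that the grand coalition is stable with payoff vector $\Phi=(\phi_i)$. For each $i$, neither $\{i\}$ nor $\mathcal N\setminus\{i\}$ blocks. Hence $\phi_i\ge\underline\lambda_{\{i\}}$ and $\Lambda-\phi_i\ge\Lambda-\underline\lambda_{\{i\}}$. It follows that $\sum_i\underline\lambda_{\{i\}}=\Lambda$.

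Let $\mathcal P_0$ be the partition into singletons. Since $n\ge3$, Lemma 1(ii) gives $q_{\{i\}}<q^{\mathcal P_0}$ for every $i$. Therefore
$$\sum_i\underline\lambda_{\{i\}}<\sum_i a_{\{i\}}(q^{\mathcal P_0})=\Lambda,$$
a contradiction.

(ii) The only merger is $\mathcal N$, which already receives $\Lambda$. If $Q\subsetneq C_j$ and $q_Q\le q$, then
$$\underline\lambda_Q=a_Q(q_Q)\le a_Q(q)\le\Phi(Q),$$
so $Q$ does not block.

(iii) There are finitely many duopolies, so one of them has maximal congestion. By (A3), a payoff vector as in (ii) exists, and its entries are positive. No $Q$ has larger $q_Q$, so (ii) gives stability. ∎

**Proof of Theorem 2.** Let $b$ be a continuous, strictly increasing function from $(0,\bar q)$ onto $(0,\infty)$. Put $A=b+\sum_{\emptyset\ne T\subseteq\mathcal N_0}a_T$ and $\Lambda=A(q_0)$. Define
$$a_{S\cup\{0\}}=A-a_{\mathcal N_0\setminus S}\quad(S\subsetneq\mathcal N_0),\qquad a_{\mathcal N_0\cup\{0\}}=A+a_{\mathcal N_0}.$$
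Each new function is $b$ plus a sum of old capacities, so (A1) holds.

Let $S,T\subseteq\mathcal N_0$ be disjoint, with $T\ne\emptyset$. The difference $a_{S\cup T\cup\{0\}}-a_{S\cup\{0\}}$ equals $a_{\mathcal N_0\setminus S}-a_{\mathcal N_0\setminus(S\cup T)}$ if $S\cup T\ne\mathcal N_0$. Otherwise it equals $a_{\mathcal N_0}+a_T$. In both cases it exceeds $a_T$, so (A2) holds.

Every duopoly has total capacity $A$, and hence congestion $q_0$. Thus $\underline\lambda_T=a_T(q_0)$ for all nonempty $T\subseteq\mathcal N_0$. A stable payoff vector for $\{\mathcal N_0,\{0\}\}$ would restrict to an element of $\operatorname{Core}(\mathcal N_0,q_0)$, which is empty. ∎

**Proof of Theorem 3.** (i) After the split there are three coalitions. By Lemma 1, the merger $\mathcal N\setminus Q$ blocks. The resulting duopoly has congestion $q_Q$, which exceeds the original level by Theorem 1(ii). Hence no duopoly is visited twice.

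(ii) By the proof of Theorem 1(i), one move leads from any other partition to a duopoly. By (i), finitely many further moves lead to a stable duopoly. So an absorbing state is accessible from every state of this finite chain. By Theorem 1(i), every absorbing state is a duopoly.

(iii) Let $P$ and $P'$ be the original and the perturbing transition matrices. If $\pi=(1-\varepsilon)\pi P+\varepsilon\pi P'$, then
$$\pi=\varepsilon\sum_{k\ge0}(1-\varepsilon)^k(\pi P')P^k.$$
Let $\tau$ be the absorption time of the original chain started from the law $\pi P'$. The mass that $\pi$ gives to unstable partitions is at most $\varepsilon\sum_{k\ge0}\Pr(\tau>k)\le\varepsilon\bar T$. ∎

**Proof of Theorem 4.** Equilibria exist and are unique, as in Lemma 1(i).

Suppose that there are $k>m$ coalitions. Merge $k-m+1$ of them into $Q$; no further merger is then admissible. Congestion strictly falls, so the other coalitions receive strictly less traffic, while total demand does not fall. Thus $Q$ receives strictly more traffic. Since $r$ does not fall either, $Q$ blocks.

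Now let $\mathcal P$ be as in the statement. No merger is admissible. After a split $Q$, there are $m\ge2$ other coalitions. Merging two of them gives a partition into $m$ coalitions that contains $Q$. Its congestion $q'$ is at most $q^*$. So $Q$ anticipates at most
$$r(q')a_Q(q')\le r(q^*)a_Q(q^*)\le\Phi(Q),$$
and does not block. ∎

## Appendix B. Proof of Theorem 5

We first state the Busemann–Ball inequality (Busemann 1949; Ball 1988) in the form that we need. We include its classical proof in order to track strictness.

**Lemma 2.** *Let $f:\mathbb R_+^d\to(0,\infty)$ be continuous and log-concave, with at most polynomial growth. For $z\in\mathbb R_+^d$ and $\lambda>0$, put*
$$\Gamma_f(z,\lambda)=\Big(\int_0^\infty f(tz)e^{-\lambda t}\,dt\Big)^{-1}.$$
*Then $\Gamma_f$ is positively homogeneous, and*
$$\Gamma_f(z+z',\lambda+\lambda')\le\Gamma_f(z,\lambda)+\Gamma_f(z',\lambda').\tag{3}$$
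*In particular, $\Gamma_f$ is convex. Inequality (3) is strict if, for all $r,s>0$, the points $rz$ and $sz'$ are distinct and $\log f$ is strictly concave on the segment joining them.*

*Proof.* Homogeneity follows by rescaling $t$. Let $F,G,H$ be the integrands at $(z,\lambda)$, $(z',\lambda')$ and their sum. Put $A=\int F$ and $A'=\int G$.

For $u\in(0,1)$, define $r=r(u)$ and $s=s(u)$ by $\int_0^rF=uA$ and $\int_0^sG=uA'$. Set $\theta=s/(r+s)$ and $t=rs/(r+s)$. Then $t$ increases from $0$ to $\infty$, and $t=\theta r=(1-\theta)s$. Log-concavity therefore gives
$$H(t)\ge F(r)^\theta G(s)^{1-\theta},$$
with strict inequality under the additional hypothesis.

By the weighted arithmetic–geometric mean inequality,
$$\frac{dt}{du}=\theta^2\frac{A}{F(r)}+(1-\theta)^2\frac{A'}{G(s)}\ge\Big(\frac{\theta A}{F(r)}\Big)^{\theta}\Big(\frac{(1-\theta)A'}{G(s)}\Big)^{1-\theta}.$$
Multiplying the last two displays, and using the geometric–harmonic mean inequality, we get
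$$H(t)\frac{dt}{du}\ge(\theta A)^\theta\big((1-\theta)A'\big)^{1-\theta}\ge\Big(\frac1A+\frac1{A'}\Big)^{-1}.$$
Integrating over $u\in(0,1)$ proves the lemma. ∎

**Proof of Theorem 5.**

*Step 1: An integral formula.* Let $y_j$ be the number of free slots at station $j$, and let $|y|=\sum_jy_j$. The state moves from $y$ to $y-e_j$ at rate $\lambda y_j/|y|$. It moves to $y+e_j$ at rate $z_j\nu_j(K_j-y_j)$.

Put $c_j(k)=\prod_{l=0}^{k-1}\nu_j(K_j-l)$. Detailed balance holds for the weights
$$w(y)=\frac{|y|!}{\lambda^{|y|}}\prod_j\frac{c_j(y_j)z_j^{y_j}}{y_j!}.$$
Poisson arrivals see time averages, and $w(0)=1$. Hence the blocking probability is $1/R$, where $R=\sum_yw(y)$. Since $k!/\lambda^k=\int_0^\infty\lambda t^ke^{-\lambda t}dt$,
$$R=\lambda\int_0^\infty\prod_jp_j(z_jt)\,e^{-\lambda t}\,dt,\qquad p_j(t):=\sum_{k=0}^{K_j}\frac{c_j(k)t^k}{k!}.\tag{4}$$
Therefore $L=\lambda/R=\Gamma_f$, with $f(z)=\prod_jp_j(z_j)$. As $p_j(0)=1$, setting $z_j=0$ does remove station $j$.

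*Step 2: Convexity.* For $t>0$, let $Y$ take the value $k\in\{0,\dots,K_j\}$ with probability proportional to $c_j(k)t^k/k!$. Then $(\log p_j)'(t)=\mathbb E[\nu_j(K_j-Y)]$, and so
$$t\,(\log p_j)''(t)=\operatorname{Cov}\big(Y,\nu_j(K_j-Y)\big)<0.$$
The inequality holds because $\nu_j(K_j-k)$ is nonincreasing and nonconstant in $k$. Hence $\log f$ is strictly concave, and Lemma 2 proves (i).

*Step 3: Assumptions (A1) and (A2).* The function $R$ is a nonconstant polynomial in $1/\lambda$, with nonnegative coefficients and constant term $1$. So the blocking probability increases strictly from $0$ to $1$ as $\lambda$ ranges over $(0,\infty)$. This gives (A1) for every $\Lambda$.

Let $\mathbf 1_S$ be the indicator vector of the stations of $S$, and abbreviate $a_S=a_S(q)$. Then $L(\mathbf 1_S,a_S)=qa_S$. For disjoint nonempty $S,T$, the strict form of (3) gives
$$L(\mathbf 1_{S\cup T},a_S+a_T)<q(a_S+a_T).$$
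Thus $a_{S\cup T}>a_S+a_T$.

*Step 4: The core.* Differentiating the weights $w(y)$ at $(\mathbf 1,\lambda)$ gives
$$\partial_\lambda L=B(1+I),\qquad \partial_{z_j}L=-\lambda B\,\mathbb E[y_j].$$
A convex, positively homogeneous function lies above each of its tangent planes, and these planes pass through the origin. Hence, for all $S\subseteq C$ and $\lambda'>0$,
$$L(\mathbf 1_S,\lambda')\ge B\Big[(1+I)\lambda'-\lambda\sum_{i\in S}I_i\Big],\tag{5}$$
with equality when $S=C$ and $\lambda'=\lambda$.

Take $\lambda=a_C(q)$ and $\lambda'=a_S(q)$. Then $B=q$, and the left side of (5) equals $q\lambda'$. So (5) reads $I\,a_S(q)\le a_C(q)\sum_{i\in S}I_i$, which proves (ii). Taking instead $\lambda=\sum_{i\in C}\lambda_i$ and $\lambda'=\sum_{i\in S}\lambda_i$ proves (iii). ∎

Note also that the throughput $\lambda-L(\mathbf 1_S,\lambda)$ is concave and nonnegative on $(0,\infty)$, and hence nondecreasing. Therefore $(1-q)a_S(q)$ is nondecreasing, as claimed in Section 3.3.

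## Appendix C. Rest of the proofs

Theorem 6 rests on the following lemma.

**Lemma 3.** *On $\mathbb R_+^d$, define $f(0)=1$ and, for $z\neq0$,*
$$f(z)=\prod_j(1+z_j)\cdot\frac{\sum_jz_j/(1+z_j)}{\sum_jz_j}.$$
*Then $f$ is continuous and log-concave. The Hessian of $\log f$ is negative definite wherever at least two coordinates are positive.*

*Proof.* The ratio is a weighted average of the numbers $1/(1+z_j)$, so $f$ is continuous at $0$. Now fix $z\ne0$, and put
$$u_j=\frac1{1+z_j},\qquad Y=\sum_jz_ju_j,\qquad Z=\sum_jz_j.$$
Note that $z_ju_j=1-u_j$ and $Z-Y=\sum_jz_j^2u_j$.

The second derivative of $\log f$ in a direction $h\neq0$ equals $(\sum_jh_j)^2/Z^2-\mathcal Q(h)$, where
$$\mathcal Q(h)=\sum_jh_j^2u_j^2\Big(1+\frac{2u_j}{Y}\Big)+\frac{\big(\sum_jh_ju_j^2\big)^2}{Y^2}>0.$$
Write $\sum_jh_j=\sum_jh_j(1-u_j^2)+\sum_jh_ju_j^2$, and note that $(1-u_j^2)/u_j=z_j(1+u_j)$. The Cauchy–Schwarz inequality gives
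$$\Big(\sum_jh_j\Big)^2\le\mathcal Q(h)\Big[\sum_j\frac{z_j^2(1+u_j)^2\,Y}{Y+2u_j}+Y^2\Big].$$

It suffices to show that the bracket is at most $Z^2$. Since $Z^2-Y^2=\sum_jz_j^2u_j(Z+Y)$, this follows from
$$u_j(Z+Y)\ \ge\ 2u_jY+(1-u_j)^2\ \ge\ \frac{(1+u_j)^2\,Y}{Y+2u_j}.\tag{6}$$
The first inequality in (6) holds because $Z-Y\ge z_j^2u_j$. It is strict if some other coordinate is positive. The second follows from the identity
$$\big(2uY+(1-u)^2\big)(Y+2u)-(1+u)^2Y=2u\,(Y-1+u)^2.$$

Thus the Hessian is negative semidefinite at every $z\ne0$, and negative definite if two coordinates are positive. The origin can only be an endpoint of a segment in $\mathbb R_+^d$. Continuity therefore completes the proof. ∎

**Proof of Theorem 6.** Let $\mu$ be the vector of speeds of a coalition, with zeros for the servers outside it. Put $M=\sum_j\mu_j$ and $\Pi(t)=\prod_j(1+\mu_jt)$, and let $\lambda<M$.

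By detailed balance, a nonempty set $E$ of idle servers has weight $|E|!\prod_{j\in E}(\mu_j/\lambda)$. The state with all servers busy and $k\ge0$ jobs waiting has weight $(\lambda/M)^k$. The latter weights sum to $M/(M-\lambda)$. By (4) and integration by parts, the former sum to
$$\lambda\int_0^\infty\Pi(t)e^{-\lambda t}dt-1=\int_0^\infty\Pi'(t)e^{-\lambda t}dt=\frac{M}{\Gamma_f(\mu,\lambda)}.$$
Here $f$ is the function of Lemma 3, and we used $f(t\mu)=\Pi'(t)/M$. The probability of waiting is therefore
$$P_w=\frac{\Gamma_f(\mu,\lambda)}{\Gamma_f(\mu,\lambda)+M-\lambda}.$$

The function $\Gamma_f(\mu,\lambda)$ is strictly increasing in $\lambda$. It is at most $\lambda$, because $\Pi'(t)\ge M$. So $P_w$ increases strictly from $0$ to $1$ on $(0,M)$, which gives (A1).

Fix $q\in(0,1)$ and define
$$G(z,\lambda)=(1-q)\Gamma_f(z,\lambda)+q\lambda-q\sum_jz_j.$$
By Lemmas 2 and 3, $G$ is convex and positively homogeneous. It is strictly increasing in $\lambda$. If $\mu_S$ is the speed vector of $S$, then $G(\mu_S,a_S(q))=0$.

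Let $S,T$ be disjoint and nonempty. Every interior point of a segment from $r\mu_S$ to $s\mu_T$ has at least two positive coordinates. So (3) is strict, and $G(\mu_{S\cup T},a_S(q)+a_T(q))<0$. This proves (A2).

For (A3), restrict $G$ to the servers of $C$. Let $(-\beta,\alpha)$ be its gradient at $(\mu_C,a_C(q))$, and note that $\alpha\ge q>0$. The tangent plane inequality gives, for all nonempty $S\subseteq C$,
$$0=G(\mu_S,a_S(q))\ge\alpha\,a_S(q)-\beta\cdot\mu_S,$$
with equality for $S=C$. Hence $x_i=\beta\cdot\mu_{\{i\}}/\alpha$ defines an element of $\operatorname{Core}(C,q)$. ∎

**Proof of Theorem 7.** Write $a_s(q)$ for the capacity of $s$ servers. Suppose that congestion at arrival rate $s\rho$ is strictly decreasing in $s$, for each fixed $\rho$. Then $a_s(q)/s$ is strictly increasing in $s$. This gives (A2) and places the proportional vector in the core. It thus suffices to prove this monotonicity and (A1).

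*Case (i).* The mean wait is $P_w/(s-\lambda)$. It increases strictly from $0$ to $\infty$ for $\lambda\in(0,s)$, which gives (A1).

Apply Theorem 6 to $s$ providers with one unit-rate server each, and average a core allocation over all permutations. This shows that capacity per server, at a given waiting probability, is nondecreasing in $s$. Equivalently, $P_w$ at $\lambda=s\rho$ is nonincreasing in $s$. Hence $P_w/(s(1-\rho))$ is strictly decreasing in $s$.

*Case (ii).* Let $\bar G$ be the survival function of the patience time, and put $H(x)=\int_0^x\bar G$ for $x\ge0$. The abandonment probability is known to be (Baccelli and Hébuterne 1981; Zeltyn and Mandelbaum 2005)
$$P_{ab}=\frac{1+(\lambda-s)J}{\mathcal E+\lambda J},$$
where
$$J=\int_0^\infty e^{\lambda H(x)-sx}dx,\qquad \mathcal E=\int_0^\infty e^{-t}\Big(1+\frac t\lambda\Big)^{s-1}dt.$$

*Step 1: A probabilistic representation.* Extend $H$ by setting $H(x)=1-e^{-x}$ for $x<0$. Then $H$ is concave and nondecreasing on $\mathbb R$. Derivatives below are right derivatives. The substitution $t=\lambda(e^{-x}-1)$ gives $\mathcal E=\lambda\int_{-\infty}^0e^{\lambda H(x)-sx}dx$. We also have $\int_0^\infty(\lambda H'(x)-s)e^{\lambda H(x)-sx}dx=-1$.

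Let $X$ have density proportional to $e^{\lambda H(x)-sx}$ on $\mathbb R$. The two identities above give
$$P_{ab}=\mathbb E\big[(1-H'(X))^+\big].\tag{7}$$

Raising $\lambda$ reweights the law of $X$ by a nondecreasing, nonconstant function. The function inside (7) is also nondecreasing and nonconstant. So $P_{ab}$ is strictly increasing in $\lambda$. Since $\mathcal E\ge1$, we have $P_{ab}\le\Pr(X\ge0)\le\lambda J$, which tends to $0$ as $\lambda\downarrow0$. Since throughput is at most $s$, we have $P_{ab}\ge1-s/\lambda$. This proves (A1).

*Step 2: Monotonicity in $s$.* Put $\lambda=s\rho$ and $\varphi(x)=\rho H(x)-x$. Then $\varphi$ is concave and tends to $-\infty$ at both ends, and $X$ has density proportional to $e^{s\varphi}$. By (7),
$$P_{ab}=\mathbb E\big[k(\varphi'(X))\big],\qquad k(y):=\Big(1-\frac{1+y}{\rho}\Big)^+,$$
where $k$ is convex.

Each level $\ell<\max\varphi$ is attained at exactly two points. Denote the slopes there by $\alpha>0$ and $-\beta<0$. By a change of variables, the conditional probabilities of these points given $\varphi(X)=\ell$ are proportional to $1/\alpha$ and $1/\beta$. Hence, for almost every such $\ell$,
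$$m(\ell):=\mathbb E\big[k(\varphi'(X))\mid\varphi(X)=\ell\big]=\frac{\beta\,k(\alpha)+\alpha\,k(-\beta)}{\alpha+\beta}.$$
If the maximum of $\varphi$ is attained on an interval, then $m(\max\varphi)=k(0)$. The function $m$ does not depend on $s$.

The value $m(\ell)$ is the height at $0$ of the chord of $k$ over $[-\beta,\alpha]$. By concavity of $\varphi$, this interval widens as $\ell$ decreases. By convexity of $k$, it follows that $m$ is nonincreasing.

Moreover, $m$ is not constant. Indeed, $m(\ell)<1$ for every $\ell$. On the other hand, as $\ell\to-\infty$ we have $\alpha\to\infty$ and $\beta\to1$, so that $m(\ell)\to k(-1)=1$.

Raising $s$ to $s'$ reweights the law of $\varphi(X)$ by the strictly increasing function $e^{(s'-s)\ell}$. Therefore $P_{ab}=\mathbb E[m(\varphi(X))]$ is strictly decreasing in $s$. ∎
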